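\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\arrows}{\longrightarrow}
\newcommand{\pow}[2]{{}^{#1}#2}
\newcommand{\ext}[2]{#1{}^\frown\langle #2\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Short proofs of partition theorems for generalised scattered orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson and Weinert proved that, if $\kappa^{<\kappa}=\kappa$, then for
each weakly $\kappa$-scattered order type $\varphi$ of size at most $\kappa$
there is another such type $\tau$ with $\tau\arrows(\varphi,n)^2$ for all finite
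$n$. We give a short proof from the definitions which treats all $\kappa$ alike.
For uncountable $\kappa$ the method allows $\aleph_0$ in place of $n$, and we
determine which cardinals below $\kappa$ can take this place. We also give a
short proof of their generalisation of a theorem of Komj\'ath and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Ramsey properties of linear orders which contain no large
dense part. The classical examples are the \emph{scattered} orders, those into
which the rationals cannot be embedded. At an uncountable cardinal, density can
be understood in two ways, and D\v{z}amonja and Thompson \cite{DT} accordingly
consider two generalisations. We use the terminology of \cite{LW}.

\begin{definition}
Let $\kappa$ be an infinite regular cardinal. A linear order $R$ is
\begin{enumerate}
\item \emph{$\kappa$-saturated} if, whenever $A<B$ are (possibly empty) subsets
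of $R$ of size less than $\kappa$, some $x\in R$ satisfies $A<x<B$;
\item \emph{$\kappa$-dense} if it has at least two points, and at least $\kappa$
points lie between any two;
\item \emph{weakly $\kappa$-scattered} if it has no $\kappa$-saturated suborder;
\item \emph{$\kappa$-scattered} if it has no $\kappa$-dense suborder.
\end{enumerate}
\end{definition}

By a theorem of Erd\H{o}s and Milner \cite{EM}, for every countable ordinal
$\alpha$ there is a countable ordinal $\beta$ with $\beta\arrows(\alpha,n)^2$ for
all $n<\omega$. The guiding question of Lambie-Hanson and Weinert
\cite[Question 1.6]{LW} is whether generalised scattered orders share this
closure property. Their main positive answer, \cite[Theorem 3.1]{LW}, is that the
weakly $\kappa$-scattered orders of size at most $\kappa$ do, provided that
$\kappa^{<\kappa}=\kappa$. They tentatively attribute the countable case to
unpublished work of Galvin. Our chief purpose is to simplify the proof of this
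theorem.

The only earlier proof known to us is the one in \cite{LW}. From a witness
$\tau_n$ for $n$ it builds an order $\rho$ with $\rho\arrows(\tau_n)^1_\nu$ for
all $\nu<\kappa$, and then steps up from points to pairs
\cite[Lemmas 3.2 and 2.8]{LW}. The result is a tower of lexicographic powers,
defined separately for successor and limit $\kappa$. That these powers are weakly
$\kappa$-scattered is shown by a further induction, with two cases at successor
steps and three at limits \cite[Lemmas 3.3 and 3.4]{LW}. This in turn needs a
partition theorem for saturated orders
\cite[Proposition 2.4 and Corollary 2.5]{LW}.

We use no partition relations for points. Our witnesses are the finite powers of a
single order, the set of sequences of length less than $\kappa$ from the target,
ordered first by length and then lexicographically. We never look for a vertex
with a large neighbourhood. Instead we keep a whole interval covered by the common
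neighbourhoods of fewer than $\kappa$ cliques, and enlarge all these cliques at
once. Weak scatteredness follows from one sequence of nested intervals.

Several ingredients are old. The greedy choice in Lemma~\ref{lem:dominate} is the
one made in \cite[Lemma 2.8]{LW}, and spending one coordinate of a lexicographic
power on each task is the familiar diagonal argument used in
\cite[Lemma 3.2]{LW}. The saving comes from running the first inside the second.
Closure under sums is standard, and nested intervals are applied to unions of
weakly scattered orders in \cite{DT} and \cite[Proposition 2.4]{LW}.

As for infinite cliques, Erd\H{o}s and Rado \cite[Theorem 6]{ER} show that the
type $\eta$ of the rationals satisfies $\eta\arrows(\eta,\aleph_0)^2$, and
Erd\H{o}s, Milner and Rado \cite{EMR} obtain analogues for saturated orders under
the generalised continuum hypothesis. In contrast, by Erd\H{o}s and Hajnal
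\cite[Corollary 1]{EH}, no countable scattered $\tau$ satisfies
$\tau\arrows(\omega^2,\aleph_0)^2$. We shall see that this obstruction is peculiar
to the countable case.

Sections~\ref{sec:prelim} and~\ref{sec:weak} contain the entire proof of the main
theorem. The later sections are supplements. In Section~\ref{sec:infinite} we
extend the theorem to infinite cliques. In Section~\ref{sec:ks} we reprove the
square-bracket theorem \cite[Theorem 6.2]{LW}, in a form which also answers
\cite[Question 7.7]{LW} for $\kappa=\aleph_1$. The negative relations of
\cite{LW} are not treated here.

\subsection{Notation}
For subsets $A,B$ of a linear order, $A<B$ says that each point of $A$ precedes
each point of $B$. The sum $\sum_{i\in I}P_i$ arises from the order $I$ by
replacing each $i$ with a copy of $P_i$. For an ordinal $\delta$, the set
$\pow{\delta}{P}$ of functions from $\delta$ to $P$ is ordered lexicographically,
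that is, by the values at the least argument $\Delta(f,g)$ at which $f$ and $g$
differ. The reverse of $I$ is $I^*$.

Graphs are undirected and have no loops. For a finite or infinite cardinal $\mu$,
the relation $\tau\arrows(\varphi,\mu)^2$ says that every graph on an order of
type $\tau$ has an independent set of order type $\varphi$ or a clique of
\emph{cardinality} $\mu$. Given a graph on $T$ and $K\subseteq T$, we write $N(K)$
for the set of vertices adjacent to all members of $K$. Thus $N(\emptyset)=T$ and
$N(K)\cap K=\emptyset$. Finally, $\psi\arrows[\varphi]^1_{\nu,\chi}$ says that
every colouring of an order of type $\psi$ with $\nu$ colours takes at most $\chi$
values on some subset of type $\varphi$.

\section{Preliminaries}\label{sec:prelim}

Let $\kappa$ be an infinite regular cardinal. A $\kappa$-saturated order is
nonempty and has no least element. Hence it is infinite, and all well-orders are
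weakly $\kappa$-scattered. Moreover, if $R$ is $\kappa$-saturated and $A<B$ are
subsets of size less than $\kappa$, then $\{x\in R:A<x<B\}$ is again
$\kappa$-saturated: to separate small subsets $C<D$ of it, separate $A\cup C$ from
$B\cup D$ in $R$.

\begin{lemma}\label{lem:closure}
Let $I$, $P$ and $P_i$, for $i\in I$, be weakly $\kappa$-scattered, and let
$\delta<\kappa$. Then $\sum_{i\in I}P_i$ and $\pow{\delta}{P}$ are weakly
$\kappa$-scattered.
\end{lemma}

\begin{proof}
Suppose that $R\subseteq\sum_{i\in I}P_i$ is $\kappa$-saturated. As $R$ does not
embed into $I$, two of its points lie in one summand. The open interval of $R$
between them is a $\kappa$-saturated subset of that summand, a contradiction.

Suppose that $R\subseteq\pow{\delta}{P}$ is $\kappa$-saturated. By recursion on
$\xi<\delta$ we choose points $a_\xi<b_\xi$ of
\[
R_\xi:=\{x\in R: a_\zeta<x<b_\zeta\text{ for all }\zeta<\xi\}
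\]
with $a_\xi\rest(\xi+1)=b_\xi\rest(\xi+1)$. At any stage $\xi\leqslant\delta$ the
earlier intervals are nested, so $R_\xi$ is $\kappa$-saturated. Its members extend
$a_\zeta\rest(\zeta+1)$ for every $\zeta<\xi$, so they all agree below $\xi$. If
$\xi<\delta$, then $x\mapsto x(\xi)$ is therefore a weakly increasing map from
$R_\xi$ to $P$. It cannot be injective, since $P$ is weakly $\kappa$-scattered,
and this provides $a_\xi$ and $b_\xi$. In the end $R_\delta$ is $\kappa$-saturated
and has at most one point, which is absurd.
\end{proof}

\section{Weakly scattered linear orders}\label{sec:weak}

This section is devoted to the main theorem.

\begin{theorem}[{Lambie-Hanson and Weinert \cite[Theorem 3.1]{LW}}]\label{thm:main}
Let $\kappa$ be an infinite cardinal with $\kappa^{<\kappa}=\kappa$. For every
weakly $\kappa$-scattered order type $\varphi$ with $|\varphi|\leqslant\kappa$
there is a weakly $\kappa$-scattered order type $\tau$ with
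$|\tau|\leqslant\kappa$ which satisfies $\tau\arrows(\varphi,n)^2$ for every
$n<\omega$.
\end{theorem}

Fix such $\kappa$ and $\varphi$, and an order $P$ of type $\varphi$. By K\"onig's
theorem $\kappa$ is regular. Put
\[
L:=\sum_{\alpha<\kappa}\pow{\alpha}{P}.
\]
We regard $L$ as the set of all sequences from $P$ of length less than $\kappa$,
shorter sequences preceding longer ones. It has size at most
$\kappa^{<\kappa}=\kappa$, and it is weakly $\kappa$-scattered by
Lemma~\ref{lem:closure}. If $T=\pow{\delta}{L}$ and $s$ is a sequence from $L$ of
length at most $\delta$, let $T_s:=\{x\in T:s\subseteq x\}$.

\begin{lemma}\label{lem:dominate}
Let $T=\pow{\delta}{L}$ carry a graph with no independent set of type $\varphi$.
Let $s$ be a sequence from $L$ of length less than $\delta$, and let $\mathcal A$
be a family of fewer than $\kappa$ subsets of $T$. Then there are $f\in L$ and
$F\subseteq T$ with $|F|<\kappa$ such that, for each $A\in\mathcal A$, every point
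of $A\cap T_{\ext{s}{f}}$ has a neighbour in $A\cap F$.
\end{lemma}

\begin{proof}
Write $\mathcal A=\{A_\xi:\xi<\alpha\}$ with $\alpha<\kappa$. We define
$f\in\pow{\alpha}{P}$ by recursion. Given $f\rest\xi$, put, for $p\in P$,
\[
X_p:=A_\xi\cap\bigcup\bigl\{T_{\ext{s}{g}}:
g\in\pow{\alpha}{P},\ g\rest\xi=f\rest\xi,\ g(\xi)=p\bigr\}.
\]
Then $X_p<X_q$ whenever $p<q$. Run through $P$ in a well-ordering of type at most
$\kappa$, picking from each $X_p$ a point adjacent to none of those picked before.
If this were always possible, we would obtain an independent set of type
$\varphi$. So the process halts at some $p$. Let $f(\xi):=p$, and let
$F_\xi\subseteq A_\xi$ be the set of points picked until then. Then
$|F_\xi|<\kappa$, and every point of the (possibly empty) set $X_p$ has a
neighbour in $F_\xi$. However $f$ is continued, we shall have
$A_\xi\cap T_{\ext{s}{f}}\subseteq X_p$.

As $\kappa$ is regular, $f$ and $F:=\bigcup_{\xi<\alpha}F_\xi$ are as required.
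\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ be the type of $\sum_{n<\omega}\pow{n}{L}$. It has size at most
$\kappa$ and is weakly $\kappa$-scattered by Lemma~\ref{lem:closure}. It suffices
to show that a graph on $T=\pow{n}{L}$ with no independent set of type $\varphi$
has a clique of size $n$.

By induction on $i\leqslant n$ we find $s\in\pow{i}{L}$ and a family $\mathcal K$
of fewer than $\kappa$ cliques, each of size $i$, such that
\[
T_s\subseteq\bigcup_{K\in\mathcal K}N(K).
\]
For $i=0$ take $s=\emptyset$ and $\mathcal K=\{\emptyset\}$. Given $s$ and
$\mathcal K$ for some $i<n$, apply Lemma~\ref{lem:dominate} to
$\{N(K):K\in\mathcal K\}$ to obtain $f$ and $F$. Every $x\in T_{\ext{s}{f}}$ lies
in $N(K)$ for some $K\in\mathcal K$. It therefore has a neighbour
$y\in N(K)\cap F$, and so $x\in N(K\cup\{y\})$. Thus $\ext{s}{f}$ and
\[
\{K\cup\{y\}:K\in\mathcal K,\ y\in N(K)\cap F\}
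\]
serve for $i+1$. For $i=n$ the set $T_s=\{s\}$ is nonempty, and hence so is
$\mathcal K$.
\end{proof}

\begin{remark}
If $\kappa=\nu^+$, we may always take $\alpha=\nu$ in Lemma~\ref{lem:dominate}, by
padding the enumeration with empty sets. Then $\pow{\nu}{P}$ can replace $L$, and
$\tau=\pow{\nu\cdot\omega}{\varphi}$ is a witness. The exponent obtained in
\cite[Remark 3.5]{LW} is the ordinal power $\nu^\omega$.
\end{remark}

\section{Infinite cliques}\label{sec:infinite}

Lemma~\ref{lem:dominate} can be applied transfinitely often, in the manner of the
ramification arguments of Erd\H{o}s and Rado \cite{ER}, as long as the number of
cliques to be considered stays below $\kappa$. The usual colouring of
Sierpi\'nski \cite{S} shows that this restriction is necessary.

\begin{theorem}\label{thm:infinite}
Let $\mu<\kappa$ be infinite cardinals with $\kappa^{<\kappa}=\kappa$. The
following are equivalent.
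\begin{enumerate}
\item $\lambda^\theta<\kappa$ for all cardinals $\lambda<\kappa$ and $\theta<\mu$.
\item For every weakly $\kappa$-scattered $\varphi$ of size at most $\kappa$ there
is a weakly $\kappa$-scattered $\tau$ of size at most $\kappa$ with
$\tau\arrows(\varphi,\mu)^2$.
\end{enumerate}
In particular, \textup{(2)} holds for $\mu=\aleph_0$ whenever
$\kappa^{<\kappa}=\kappa>\aleph_0$.
\end{theorem}

\begin{proof}
Assume (1). Define $L$ from $\varphi$ as before and let $T=\pow{\mu}{L}$. This
order has size at most $\kappa$ and is weakly $\kappa$-scattered by
Lemma~\ref{lem:closure}. Consider a graph on $T$ with no independent set of type
$\varphi$. We construct $x\in T$ and sets $F_i$ of size less than $\kappa$ by
recursion on $i<\mu$. At stage $i$ the set $M_i:=\bigcup_{j<i}F_j$ has size less
than $\kappa$, and by (1) so does
\[
\mathcal A_i:=\{N(K):K\subseteq M_i,\ |K|\leqslant|i|\}.
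\]
Let $x(i)$ and $F_i$ be given by Lemma~\ref{lem:dominate} for $x\rest i$ and
$\mathcal A_i$.

Now choose neighbours $y_i\in F_i$ of $x$ by a second recursion. At stage $i$ let
$K=\{y_j:j<i\}$. Then $N(K)\in\mathcal A_i$ and $x\in N(K)\cap T_{x\rest(i+1)}$,
so $x$ has a neighbour $y_i\in N(K)\cap F_i$. The set $\{y_i:i<\mu\}$ is a clique
of size $\mu$.

Conversely, suppose that (1) fails. Let $\theta<\mu$ be least such that
$\lambda^\theta\geqslant\kappa$ for some $\lambda<\kappa$, and fix such a
$\lambda$. Then $\theta$ is infinite and, as $\kappa$ is regular, there are fewer
than $\kappa$ sequences from $\lambda$ of length less than $\theta$. It follows
that $\pow{\theta}{\lambda}$ has no increasing sequence
$\langle h_\xi:\xi<\kappa\rangle$. Indeed, $h_{\xi+1}$ would be the first term
extending $h_{\xi+1}\rest(\Delta(h_\xi,h_{\xi+1})+1)$, so these $\kappa$
restrictions would be distinct. Nor does $\pow{\theta}{\lambda}$ have a decreasing
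sequence of length $\theta^+$. Along such a sequence each coordinate is
non-increasing once all earlier ones have become constant. By induction and the
regularity of $\theta^+$, each coordinate, and then the sequence itself, would be
eventually constant.

Given any order $T$ of size at most $\kappa$, fix a well-ordering $\lhd$ of $T$
and an injection $e:T\to\pow{\theta}{\lambda}$. Join $x\lhd y$ if $e(y)<e(x)$.
This graph has no independent set of size $\kappa$ and no clique of size
$\theta^+\leqslant\mu$. So (2) fails for $\varphi=\kappa$.
\end{proof}

\section{The theorem of Komj\'ath and Shelah}\label{sec:ks}

Komj\'ath and Shelah \cite{KS} show that for every scattered $\varphi$ and every
cardinal $\nu$ some scattered $\psi$ satisfies
$\psi\arrows[\varphi]^1_{\nu,\aleph_0}$. In \cite[Theorem 6.2]{LW} this is
extended to $\kappa$-scattered orders, with $\kappa$ in place of $\aleph_0$, when
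$\kappa^{<\kappa}=\kappa$. Both proofs rest on a partition theorem for trees of
finite decreasing sequences of ordinals, and on a representation of the orders by
finitely supported functions. We need neither for the following statement.

\begin{theorem}\label{thm:ks}
Let $\kappa$ be infinite and regular, and let $U$ be a $\kappa$-scattered order,
of size $\chi$, into which every linear order of size less than $\kappa$ embeds.
For every $\kappa$-scattered $\varphi$ and every cardinal $\nu>0$ there is a
$\kappa$-scattered $\psi$ with $\psi\arrows[\varphi]^1_{\nu,\chi}$.
\end{theorem}

Call an order \emph{basic} if it is well-ordered, reversely well-ordered, or of
size less than $\kappa$. Like \cite{LW}, we use the extension of Hausdorff's
theorem \cite{H} due to Abraham, Bonnet, Cummings, D\v{z}amonja and Thompson
\cite[Theorem 3.10]{ABCDT}: \emph{the $\kappa$-scattered order types form the
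least class which contains the basic ones and is closed under sums indexed by
basic orders.} Note also that a sum of $\kappa$-scattered orders over any
$\kappa$-scattered index is $\kappa$-scattered, by the first paragraph of the
proof of Lemma~\ref{lem:closure} with ``dense'' for ``saturated''. The profiles
below play the part of the rank functions which are stabilised in \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
Let $\theta=|\varphi|+\aleph_0$. A \emph{coloured order} is a $\kappa$-scattered
order $X$ with a map $c:X\to\nu$. Its \emph{profile} is the set of pairs
$\langle A,\rho\rangle$ such that $A\subseteq\nu$ and $\rho$ is an order type of
size at most $\theta$ which embeds into $c^{-1}[A]$. The profiles form a set. For
$\kappa$-scattered $Y$, let $\Pi(Y)$ be the set of profiles of coloured orders
containing a copy of $Y$. For each profile which is missing from some $\Pi(Y)$,
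choose such a $Y$. Let $Z$ be a well-ordered sum of a point and all the chosen
orders. Then $Z$ is $\kappa$-scattered, and $\Pi:=\Pi(Z)$ is contained in every
$\Pi(Y)$. We show that the type $\psi$ of $Z$ is as required.

Fix a regular $\lambda>\theta+|\Pi|$. Let $\pi\in\Pi$ and
$I\in\{U,\lambda,\lambda^*\}$. Since $\pi\in\Pi(\sum_{i\in I}Z)$, we can fix a
coloured order of profile $\pi$ containing $\sum_{i\in I}Z$. Let $\pi^I_i\in\Pi$
be the profile of the $i$th summand. If $I$ is $\lambda$ or $\lambda^*$, we pass
to $\lambda$ summands of equal profile, so that $\pi^I_i$ does not depend on $i$.
For every sum $\rho=\sum_{i\in I}\rho_i$ of size at most $\theta$,
\begin{equation}\label{eq:sum}
\text{if $\langle A,\rho_i\rangle\in\pi^I_i$ for all $i\in I$, then
$\langle A,\rho\rangle\in\pi$.}
\end{equation}

Now let $c:Z\to\nu$ be given. Let $\Pi_0\subseteq\Pi$ be the least set which
contains the profile of $c$ and is closed under all the maps $\pi\mapsto\pi^I_i$.
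As $\chi$ is infinite and each $\pi$ has at most $\chi$ images,
$|\Pi_0|\leqslant\chi$. Every member of $\Pi_0$ is the profile of a nonempty
order. Taking one colour from each, we get $A\subseteq\nu$ with
$|A|\leqslant\chi$ and $\langle A,1\rangle\in\pi$ for all $\pi\in\Pi_0$.

Call a type $\rho$ \emph{good} if $|\rho|>\theta$ or $\langle A,\rho\rangle\in\pi$
for all $\pi\in\Pi_0$. The types $0$ and $1$ are good. Let $\rho$ be a sum of good
types over a basic order, with $|\rho|\leqslant\theta$. After the empty summands
are deleted, the index is basic and of size at most $\theta$, so it embeds into
some $I\in\{U,\lambda,\lambda^*\}$. Inserting empty summands, we may take the
index to be $I$. Then \eqref{eq:sum} and the closure of $\Pi_0$ show that $\rho$
is good. Thus the good types are closed under sums over basic orders, and in
particular include the basic types. Hence $\varphi$ is good, and so it embeds into
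$c^{-1}[A]$.
\end{proof}

\begin{corollary}\label{cor:ks}
Let $\varphi$ be $\kappa$-scattered and let $\nu>0$ be a cardinal.
\begin{enumerate}
\item If $\kappa^{<\kappa}=\kappa$, then $\psi\arrows[\varphi]^1_{\nu,\kappa}$ for
some $\kappa$-scattered $\psi$.
\item If $\kappa=\aleph_1$, then $\psi\arrows[\varphi]^1_{\nu,\aleph_0}$ for some
$\aleph_1$-scattered $\psi$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $U$ be a well-ordered sum of one order of each type of size less than
$\kappa$. For (2), let $U$ be the rationals.
\end{proof}

Part (1) is \cite[Theorem 6.2]{LW}. Question 7.7 of \cite{LW} asks whether,
provably, some $\kappa$-scattered $\varphi$ admits no $\kappa$-scattered $\psi$
for which $\kappa$ colours can always be reduced to fewer than $\kappa$. By part
(2), there is no such $\varphi$ when $\kappa=\aleph_1$.

\section{Questions}

Theorem~\ref{thm:infinite} does not cover $\mu=\kappa$. In that case the choice
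$\varphi=\kappa$ shows that an uncountable $\kappa$ would have to be weakly
compact.

\begin{question}
Can statement (2) of Theorem~\ref{thm:infinite} hold with $\mu=\kappa$ for a
weakly compact $\kappa$?
\end{question}

The proof of Corollary~\ref{cor:ks}(2) works at $\chi^+$ whenever there is a
universal linear order of size $\chi$.

\begin{question}
Does the conclusion of Theorem~\ref{thm:ks} hold for $\kappa=\chi^+$ even when
there is no such order?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABCDT} U.~Abraham, R.~Bonnet, J.~Cummings, M.~D\v{z}amonja and
K.~Thompson, \emph{A scattering of orders}, Trans. Amer. Math. Soc. \textbf{364}
(2012), 6259--6278.

\bibitem{DT} M.~D\v{z}amonja and K.~Thompson, \emph{A poset hierarchy}, Cent. Eur.
J. Math. \textbf{4} (2006), 225--241.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On a classification of denumerable
order types and an application to the partition calculus}, Fund. Math. \textbf{51}
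(1962), 117--129.

\bibitem{EM} P.~Erd\H{o}s and E.~C.~Milner, \emph{A theorem in the partition
calculus}, Canad. Math. Bull. \textbf{15} (1972), 501--505; corrigendum, ibid.
\textbf{17} (1974), 305.

\bibitem{EMR} P.~Erd\H{o}s, E.~C.~Milner and R.~Rado, \emph{Partition relations
for $\eta_\alpha$-sets}, J. London Math. Soc. (2) \textbf{3} (1971), 193--204.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory},
Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{H} F.~Hausdorff, \emph{Grundz\"uge einer Theorie der geordneten Mengen},
Math. Ann. \textbf{65} (1908), 435--505.

\bibitem{KS} P.~Komj\'ath and S.~Shelah, \emph{A partition theorem for scattered
order types}, Combin. Probab. Comput. \textbf{12} (2003), 621--626.

\bibitem{LW} C.~Lambie-Hanson and T.~Weinert, \emph{Partitioning subsets of
generalised scattered orders}, J. Math. Soc. Japan \textbf{71} (2019). Results are
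numbered as in arXiv:1701.05791.

\bibitem{S} W.~Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des
relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

\end{thebibliography}

\end{document}
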